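\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Plabic R-matrices as M\"obius inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chepuri's plabic R-matrix changes the weights of a plabic network on a cylinder along two neighboring loops. She proved that it is an involution satisfying the braid relation, and that on a network with two loops its orbits are exactly the fibers of the boundary measurement map. We give a short, self-contained proof of this theorem. Summing suitably rescaled weights of the edges between the loops gives a sequence $F$ on which the R-matrix acts by $F\mapsto -1/F$. The four assertions then follow from elementary facts about fractional linear maps and one summation by parts. The same sequence gives a short proof that the R-matrix is a composition of cluster mutations.
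\end{abstract}

\section{Introduction}\label{sec:intro}

Postnikov~\cite{P} showed that the boundary measurements of a reduced plabic network in a disk determine its face weights. Boundary measurements on a cylinder were defined by Gekhtman, Shapiro, and Vainshtein~\cite{GSV}, and there the weights are no longer determined. Chepuri~\cite{C} described the ambiguity for networks with two parallel loops by means of a transformation called the \emph{plabic R-matrix}. Her main theorem (Theorems 4.13 and 4.18 of~\cite{C}) has four parts: invariance of the boundary measurements, involutivity, uniqueness, and the braid relation. She also realized the transformation by cluster mutations (Theorem 7.2 of~\cite{C}), extending work of Inoue, Lam, and Pylyavskyy~\cite{ILP} and of Goncharov and Shen~\cite{GS}.

The proof in~\cite{C} adapts a method of Lam and Pylyavskyy~\cite{LP}. Two edges with opposite weights are inserted, and one of them is carried around the cylinder by square moves. Uniqueness comes from a quadratic equation, obtained by composing fractional linear relations between edge weights, and the braid relation comes from a cycle of eight square moves. George and Ramassamy~\cite{GR} use the same kind of insertion on a torus. When all faces between the loops are hexagons, the transformation is the geometric R-matrix, which can also be studied by refactoring matrices~\cite{KNY}. Up to conventions this case is the periodic Pitman transform of Corwin, Gu, and Sorensen~\cite{CGS}, whose braid relation Engel et al.~\cite{E+} derive from identities between periodic matrices together with a result of~\cite{CGS}.

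Our proof treats all shapes of faces at once and uses no local moves, matrices, or cluster theory. On the universal cover, the sum over paths from a source $i$ to a sink $j$ telescopes to
\[
M_{ij}=\frac{v_j}{u_i}\,(F_j-F_i),
\]
and in these coordinates the plabic R-matrix is
\[
(u,\ v,\ F)\longmapsto(u/F,\ vF,\ -1/F).
\]
Invariance and involutivity can be read off. Uniqueness holds because a nontrivial dilation of the projective line fixes only $0$ and $\infty$. The braid relation reduces to $\Delta(FG)=F\,\Delta G+G\,\Delta F$.

Several ingredients have appeared elsewhere. Dividing one coordinate by an antiderivative and multiplying the next by it is the geometric Pitman transform of Biane, Bougerol, and O'Connell~\cite{BBO}, who prove its braid relations for continuous paths through the Gauss decomposition. Exchanging the two fixed points of a monodromy is the Weyl group action at a puncture of Fock and Goncharov~\cite{FG}, studied further in~\cite{GS}. Affolter, George, and Ramassamy~\cite{AGR} relate geometric R-matrices to twisted polygons in the projective line. Our uniqueness argument is a geometric form of Chepuri's quadratic equation. Finally, the induction in Section~\ref{sec:quiver-proofs} follows the plan of Masuda, Okubo, and Tsuda~\cite{MOT}; using $F$ removes the need for their polynomial identity and for rotational symmetry of the mutation sequence. No result of these papers is assumed in our proofs.

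{\bf Section~\ref{sec:networks}.} We describe the networks and express their boundary measurements as finite sums on the universal cover.

{\bf Section~\ref{sec:R-mat}.} We recall the plabic R-matrix for edge weights and for face weights, and state the main results, Theorems~\ref{thm:Te} and~\ref{thm:Tf}.

{\bf Section~\ref{sec:quivers}.} We recall the mutation sequence $\tau$ and state Theorem~\ref{thm:coincidence}, which identifies it with the plabic R-matrix.

The proofs come last. Section~\ref{sec:proof} proves Theorems~\ref{thm:Te} and~\ref{thm:Tf}, and Section~\ref{sec:quiver-proofs} proves Theorem~\ref{thm:coincidence}.

\section{Plabic networks on a cylinder}\label{sec:networks}

We picture the universal cover of the cylinder as a vertical strip.

\begin{defn}[Section 4 of~\cite{C}]\label{defn:network}
A \emph{cylindric $k$-loop network} is a weighted directed graph embedded in the cylinder as follows.
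\begin{enumerate}[(1)]
\item The internal vertices lie on $k$ disjoint cycles around the cylinder, called \emph{strings}. These are directed upward and numbered from left to right, and their vertices are alternately black and white.
\item Each black vertex of string $1$ receives an edge from its own source on the left boundary. Each white vertex of string $k$ sends an edge to its own sink on the right boundary.
\item Every remaining edge goes from a white vertex of one string to a black vertex of the next. We call these edges \emph{rungs}.
\item No vertex has degree $2$, and no face is a bigon.
\item Edges from a white vertex to a black vertex have arbitrary positive weights. All other edges have weight $1$.
\end{enumerate}
\end{defn}

In the language of~\cite{C}, these are cylindric $k$-loop plabic networks without interior vertices, in the canonical orientation and gauge. They are the networks on which the plabic R-matrix is defined. Theorem 4.8 of~\cite{C}, which removes interior vertices from a more general graph by moves, is a separate statement that we neither use nor reprove.

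A string edge from a black vertex to a white vertex will be called a \emph{node}. Contracting it changes no path weight, so we speak of a node as though it were a single vertex.

The \emph{boundary measurement}~\cite{GSV} from a source $b$ to a sink $b'$ is the series
\[
\sum_{P:\,b\to b'}(-1)^{wind(C_P)-1}\zeta^{int(P)}x_P .
\]
Here $x_P$ is the product of the edge weights along $P$, and $int(P)$ counts with sign the crossings of $P$ with a fixed cut joining the two boundary components. The closed curve $C_P$ completes $P$ by a route depending only on $b$ and $b'$, and $wind(C_P)$ is its rotation number when the cylinder is drawn as a planar annulus.

Fix a lift of $b$. Every $P$ lifts to a simple arc, and knowing $int(P)$ is the same as knowing the lift of $b'$ at which this arc ends. Simple arcs in the strip with the same endpoints are isotopic, so paths with equal $int(P)$ carry equal signs. Therefore \emph{two weightings of a graph have the same boundary measurements if and only if, on the universal cover, they give the same total path weight from each source to each sink}. From now on we work on the universal cover.

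\section{The plabic R-matrix}\label{sec:R-mat}

Fix two adjacent strings, with $n$ rungs between them in each period. Number the faces between them by $i\in\Z$, going up, and let $z_i$ be the weight of the rung at the top of face $i$ (see Figure~\ref{fig:network}).

The left side of face $i$ is either a single vertex, or an edge of weight $x_i$ followed by a node. Let $I$ be the set of $i$ for which there is a node, and call it the \emph{left node $i$}. The right side is either a single vertex, or a node followed by an edge of weight $y_i$. Let $J$ be the set of $i$ for which there is such a \emph{right node $i$}. Put $x_i=1$ for $i\notin I$ and $y_i=1$ for $i\notin J$. This is the labeling of the expanded network in~\cite{C}. The sets $I$ and $J$ are nonempty and $n$-periodic, and since there are no bigons,
\begin{equation}\label{eq:IJ}
I\cup J=\Z .
\end{equation}
The rung $z_r$ goes from the last left node $p\le r$ to the first right node $q>r$.

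\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[gray!30!white] (0,0.2) rectangle (7,6);
\begin{scope}[->,>=stealth,line width=0.35mm,shorten >=3pt]
\draw (2,1) -- node[left] {$x_1$} (2,2);
\draw (2,3) -- node[left] {$x_2$} (2,4);
\draw (2,5) -- (2,6);
\draw (5,0.2) -- (5,1);
\draw (5,2) -- node[right] {$y_1$} (5,4);
\draw (5,5.3) -- (5,6);
\draw (2,1) -- node[below] {$z_0$} (5,1);
\draw (2,3) -- node[below] {$z_1$} (5,4);
\draw (2,5) -- node[above] {$z_2$} (5,4);
\draw (4.2,0.2) -- (5,1);
\draw (0,2) -- (2,2);
\draw (0,4) -- (2,4);
\draw (5,2) -- (7,2);
\draw (5,5.3) -- (7,5.3);
\end{scope}
\draw[blue,line width=1mm] (2,0.2)--(2,1) (2,2)--(2,3) (2,4)--(2,5)
  (5,1)--(5,2) (5,4)--(5,5.3);
\foreach \a/\b in {2/1,2/3,2/5,5/2,5/5.3} \draw[fill=white] (\a,\b) circle (1.1mm);
\foreach \a/\b in {2/2,2/4,5/1,5/4} \draw[fill=black] (\a,\b) circle (1.1mm);
\node at (3.5,2.1) {face $1$};
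\node at (3,4) {face $2$};
\end{tikzpicture}
\caption{Part of the universal cover of a network with $n=2$, $I=\Z$, and $J=2\Z+1$. The nodes are drawn in blue.}
\label{fig:network}
\end{figure}

\begin{defn}[Definition 4.12 of~\cite{C}]\label{defn:Te}
Set
\[
\lambda_i=\sum_{r=i}^{i+n-1}x_{i+1}\cdots x_r\,z_r\,y_{r+1}\cdots y_{i+n-1},\qquad
\widetilde x_i=\frac{y_{i-1}\lambda_{i-1}}{\lambda_i},\qquad
\widetilde y_i=\frac{x_{i+1}\lambda_{i+1}}{\lambda_i}.
\]
The \emph{edge weighted plabic R-matrix} $T_e$ assigns the new weights
\begin{align*}
x_i'&=\widetilde x_{p+1}\cdots\widetilde x_i
&&\text{for consecutive $p<i$ in $I$,}\\
y_j'&=\widetilde y_j\cdots\widetilde y_{q-1}
&&\text{for consecutive $j<q$ in $J$,}\\
z_r'&=\widetilde x_{p+1}\cdots\widetilde x_r\,z_r\,\widetilde y_{r+1}\cdots\widetilde y_{q-1}
&&\text{for a rung from left node $p$ to right node $q$,}
\end{align*}
and changes no other weight. We write $T_s$ for $T_e$ applied to strings $s$ and $s+1$.
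\end{defn}

\begin{rem}
These weights arise by putting $(\widetilde x,\widetilde y,z)$ on the expanded network and restoring the gauge, which is how $T_e$ is constructed in Section 9 of~\cite{C}. The closed formula for $z_r'$ in the arXiv version of~\cite{C} has an index slip: its factors $\widetilde x$ run over the set called $A_r$ there, in place of $A_{r+1}=\{p+1,\dots,r\}$. The correction is forced. If $r\in I$ and $r+1\in J$, then $z_r$ is up to sign a coefficient of a boundary measurement, so it cannot change even when $A_r$ is nonempty.
\end{rem}

\begin{thm}[Theorem 4.13 of~\cite{C}]\label{thm:Te}
Let $N$ be a cylindric $k$-loop network.
\begin{enumerate}[(1)]
\item The networks $N$ and $T_e(N)$ have equal boundary measurements.
\item $T_e(T_e(N))=N$.
\item If $k=2$, every weighting of the graph of $N$ with the boundary measurements of $N$ equals $N$ or $T_e(N)$.
\item $T_sT_{s+1}T_s(N)=T_{s+1}T_sT_{s+1}(N)$ for $1\le s\le k-2$.
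\end{enumerate}
\end{thm}

The proof is in Section~\ref{sec:proof}.

\begin{ex}\label{ex:small}
In Figure~\ref{fig:network}, take $(x_1,x_2,y_1,z_1,z_2)=(1,2,1,1,1)$. Then $\lambda_1=3$ and $\lambda_2=2$, and the new weights are $(\frac23,\frac32,2,\frac32,1)$. The paths from left node $0$ to right node $3$ have total weight $z_0y_1+x_1z_1+x_1x_2z_2$. This is $1+1+2$ before the transformation and $2+1+1$ after it.
\end{ex}

The weight of a face is the product of the weights of its clockwise edges divided by the product for its counterclockwise edges. For $k=2$, the face to the left of the edge $x_i$, the face to the right of the edge $y_j$, and face $i$ have weights
\[
a_i=\frac1{x_i}\quad(i\in I),\qquad b_j=y_j\quad(j\in J),\qquad c_i=\frac{x_iz_i}{y_iz_{i-1}}.
\]
The \emph{trail weight} is $t=z_r$ for a fixed $r$ with $r\in I$ and $r+1\in J$. Such an $r$ exists, since otherwise \eqref{eq:IJ} would give $I=\Z$ and then $J=\emptyset$. The map $(x,y,z)\mapsto(a,b,c,t)$ is a bijection onto the positive tuples whose face weights have product $1$ over a period.

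\begin{defn}[Definition 4.17 of~\cite{C}]\label{defn:Tf}
The \emph{face weighted plabic R-matrix} $T_f$ fixes $t$ and is given by
\[
a_i'=\frac{\lambda_i}{y_p\cdots y_{i-1}\,\lambda_p},\qquad
b_j'=\frac{x_{j+1}\cdots x_q\,\lambda_q}{\lambda_j},\qquad
c_i'=c_i\,\frac{y_{i-1}y_i\,\lambda_{i-1}}{x_ix_{i+1}\,\lambda_{i+1}},
\]
where $p<i$ are consecutive in $I$ and $j<q$ are consecutive in $J$. When $k>2$ it is applied to the subnetwork on two adjacent strings.
\end{defn}

\begin{thm}[Theorem 4.18 of~\cite{C}]\label{thm:Tf}
The four statements of Theorem~\ref{thm:Te} hold for $T_f$ acting on face and trail weights.
\end{thm}

The proof is in Section~\ref{sec:proof-face}.

\section{Spider web quivers and the mutation sequence}\label{sec:quivers}

A \emph{$y$-seed} is a quiver $Q$ with a positive number $\eta_e$ at each vertex $e$. Opposite arrows are always understood to cancel. The \emph{mutation} $\mu_m$ adds an arrow $e\to f$ for every path $e\to m\to f$ and reverses the arrows at $m$. It inverts $\eta_m$, multiplies $\eta_e$ by $1+\eta_m$ for each arrow $e\to m$ of $Q$, and divides $\eta_e$ by $1+\eta_m^{-1}$ for each arrow $m\to e$ of $Q$.

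The \emph{dual quiver} of a cylindric $2$-loop network has a vertex in each face and an arrow across each edge, with white vertices on the left of the arrow and black vertices on its right. This is a spider web quiver in the sense of~\cite{C}. As there, we require at least two faces along each boundary component, so that there are no loops. The arrows that meet the middle faces $1,\dots,n$, read modulo $n$, are the following:
\begin{enumerate}[(1)]
\item $i\to i+1$ for every $i$;
\item $q\to e\to p$ for the boundary face $e$ between consecutive elements $p<q$ of $I$, and likewise of $J$. Here $q<p+n$.
\end{enumerate}
Let $s_{n-1,n}$ exchange the labels $n-1$ and $n$, and put
\[
\tau=\mu_1\cdots\mu_{n-2}\,s_{n-1,n}\,\mu_n\mu_{n-1}\cdots\mu_1 .
\]

\begin{thm}[Proposition 6.2 and Theorem 7.2 of~\cite{C}]\label{thm:coincidence}
Form a $y$-seed from the dual quiver and the face weights of a cylindric $2$-loop network. Then $\tau$ fixes the quiver and acts on the face weights as $T_f$.
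\end{thm}

The proof is in Section~\ref{sec:quiver-proofs}.

\section{Proof of Theorems~\ref{thm:Te} and~\ref{thm:Tf}}\label{sec:proof}

\subsection{Potentials}

\begin{defn}\label{defn:potential}
A \emph{potential} for two adjacent strings consists of nonzero real numbers $u_i$ $(i\in I)$ and $v_j$ $(j\in J)$ and real numbers $F_i$ $(i\in\Z)$ such that, with the indices of Definition~\ref{defn:Te},
\begin{equation}\label{eq:potential}
x_i=\frac{u_i}{u_p},\qquad y_j=\frac{v_q}{v_j},\qquad z_r=\frac{v_q}{u_p}\,(F_{r+1}-F_r).
\end{equation}
\end{defn}

A potential exists: solve the first two equations along the strings, and then the third by summation. Each of $u$ and $v$ has constant sign, so $F$ is strictly monotone. An \emph{affine change} $(u,v,F)\mapsto(u,v/\alpha,\alpha F+\beta)$ gives another potential for the same weights.

Let $X=x_1\cdots x_n$ and $Y=y_1\cdots y_n$ be the weights of the two strings, and let $\rho=X/Y$. Shifting $r$ by $n$ multiplies $F_{r+1}-F_r$ by $\rho$. Hence
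\[
F_{i+n}=\gamma(F_i)\quad\text{for an affine map $\gamma\neq\mathrm{id}$ of slope $\rho$.}
\]
If $\rho\ne1$, there is exactly one way to add a constant to $F$ so that $F_{i+n}=\rho F_i$. We then call $F$, and the potential, \emph{homogeneous} with \emph{multiplier} $\rho$. A homogeneous $F$ never vanishes, because $F_{i+n}\neq F_i$.

Let $M_{ij}$ be the total weight of the paths from left node $i$ to right node $j$. There is one such path through each rung $z_r$ with $i\le r<j$, and its weight is $(v_j/u_i)(F_{r+1}-F_r)$. So $M_{ij}=0$ for $i\ge j$, and
\begin{equation}\label{eq:M}
M_{ij}=\frac{v_j}{u_i}\,(F_j-F_i)\qquad\text{for }i<j.
\end{equation}

\begin{lemma}\label{lemma:inversion}
If $X=Y$, then $T_e$ fixes the weights. If $X\ne Y$ and $(u,v,F)$ is a homogeneous potential for $N$, then $(u/F,\ vF,\ -1/F)$ is a homogeneous potential for $T_e(N)$. In particular, $T_e$ exchanges $X$ and $Y$.
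\end{lemma}

\begin{proof}
Extend $u$ and $v$ to $\Z$ by $u_i=x_iu_{i-1}$ and $v_{i+1}=y_iv_i$. Then $z_r=(v_{r+1}/u_r)(F_{r+1}-F_r)$, and the sum defining $\lambda_i$ telescopes. Writing $D_i=F_{i+n}-F_i$, we get
\[
\lambda_i=Y\,\frac{v_i}{u_i}\,D_i,\qquad\text{so}\qquad
\widetilde x_i=x_i\,\frac{D_{i-1}}{D_i},\qquad
\widetilde y_i=y_i\,\frac{D_{i+1}}{D_i}.
\]
If $X=Y$, then $D_i$ is constant and no weight changes. Otherwise $D_i=(\rho-1)F_i$, and the products in Definition~\ref{defn:Te} telescope to
\begin{equation}\label{eq:new}
x_i'=x_i\,\frac{F_p}{F_i},\qquad y_j'=y_j\,\frac{F_q}{F_j},\qquad z_r'=z_r\,\frac{F_pF_q}{F_rF_{r+1}}.
\end{equation}
These are the weights that \eqref{eq:potential} assigns to $(u/F,vF,-1/F)$, because
\begin{equation}\label{eq:diff}
\Bigl(-\frac1{F_j}\Bigr)-\Bigl(-\frac1{F_i}\Bigr)=\frac{F_j-F_i}{F_iF_j}.
\end{equation}
The new string weights are $X/\rho=Y$ and $Y\rho=X$.
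\end{proof}

In Example~\ref{ex:small} we may take $v=1$, $(u_0,u_1,u_2,\dots)=(1,1,2,2,4,\dots)$, and $(F_0,F_1,F_2,\dots)=(2,3,4,6,8,\dots)$.

\subsection{Proof of Theorem~\ref{thm:Te}}

\begin{proof}[Proof of parts (1) and (2)]
By Lemma~\ref{lemma:inversion} we may assume $X\ne Y$. By \eqref{eq:diff}, the substitution $(u,v,F)\mapsto(u/F,vF,-1/F)$ fixes \eqref{eq:M}. A path from a source to a sink enters the two strings at one left node and leaves them at one right node, so this proves (1) for every $k$. Making the substitution twice gives $(-u,-v,F)$, which defines the original weights.
\end{proof}

\begin{proof}[Proof of part (3)]
Let $N^*$ have the same graph and boundary measurements as $N$. Choose potentials for both, that of $N$ being homogeneous if $\rho\neq1$, and mark the data of $N^*$ with a star. For $i<i'$ in $I$, consider the invertible fractional linear map
\[
g_{ii'}(\xi)=\frac{u_{i'}}{u_i}\cdot\frac{\xi-F_i}{\xi-F_{i'}}.
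\]
For $j\in J$ with $j>i'$, equation \eqref{eq:M} gives $g_{ii'}(F_j)=M_{ij}/M_{i'j}=g^*_{ii'}(F^*_j)$. Thus $\varphi=(g^*_{ii'})^{-1}g_{ii'}$ sends $F_j$ to $F_j^*$ for all these $j$. A fractional linear map is determined by its values at three points, so $\varphi$ is independent of $i$ and $i'$. It follows that $\varphi(F_j)=F_j^*$ for every $j\in J$, and hence that $\varphi\gamma=\gamma^*\varphi$.

Since $\gamma^*$ fixes $\infty$, the point $\varphi^{-1}(\infty)$ is fixed by $\gamma$. If $\rho=1$, this point is $\infty$. If $\rho\ne1$, it is $0$ or $\infty$. When it is $0$, replace $N$ by $T_e(N)$. This keeps the boundary measurements and replaces $\varphi(\xi)$ by $\varphi(-1/\xi)$. It therefore suffices to show that $N^*=N$ when $\varphi$ is affine.

After an affine change of the potential of $N$, we have $\varphi=\mathrm{id}$. Then $F^*=F$ on $J$, and $g^*_{ii'}=g_{ii'}$ for all $i<i'$. Comparing the zeros of these maps gives $F^*=F$ on $I$, so $F^*=F$ everywhere by \eqref{eq:IJ}. Comparing their values at $\infty$ gives $u^*=\kappa u$ for a constant $\kappa$. Now \eqref{eq:M} gives $v^*=\kappa v$, and \eqref{eq:potential} gives $N^*=N$.
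\end{proof}

\begin{proof}[Proof of part (4)]
Only three strings are involved, so take $s=1$. The maps $T_1$ and $T_2$ are continuous and permute the string weights $X_1,X_2,X_3$, so we may assume that these are distinct. Choose homogeneous potentials $(u,v,F)$ for strings $1,2$ and $(v,w,G)$ for strings $2,3$, with the same function $v$ on the nodes of string $2$.

Place the rungs and nodes along a line in the order in which they meet string $2$. At each node, first come the left rungs entering it, then the node, then the right rungs leaving it; rungs at a common vertex are ordered from bottom to top. Now $F$ and $G$ are step functions on this line, with $F$ jumping only at left rungs and $G$ only at right rungs. Write $\Delta$ for the jump at a rung. Define step functions $H$ and $K$ by
\[
\Delta H=F\,\Delta G,\qquad \Delta K=G\,\Delta F,
\]
where the additive constants are chosen to make them homogeneous with multiplier $X_1/X_3\ne1$. The function $FG$ has the same multiplier as $H+K$. It also has the same jumps, since $F$ and $G$ never jump together. Therefore
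\begin{equation}\label{eq:parts}
FG=H+K.
\end{equation}

We claim that $T_1$ and $T_2$ act on these data by
\begin{align*}
T_1:\ (u,v,w;\,F,G,H,K)&\longmapsto(u/F,\ vF,\ w;\ -1/F,\ H,\ -G,\ K/F),\\
T_2:\ (u,v,w;\,F,G,H,K)&\longmapsto(u,\ v/G,\ wG;\ K,\ -1/G,\ H/G,\ -F).
\end{align*}
For $T_1$, Lemma~\ref{lemma:inversion} gives the new $u$, $v$, and $F$, and we may keep $w$. A right rung keeps its weight $(w/v)\,\Delta G$, and $F$ has the same value at this rung as at the node it leaves. Since $v$ is multiplied by $F$, so is $\Delta G$, and the new $G$ is $H$. The new $H$ is homogeneous with jumps $(-1/F)\,\Delta H=-\Delta G$, so it is $-G$. By \eqref{eq:parts}, the new $K$ is $-H/F+G=K/F$. The argument for $T_2$ is the same, using that a left rung keeps its weight $(v/u)\,\Delta F$ while $v$ is divided by $G$.

Now apply the two rules alternately:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|ccc|cccc}
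 & u & v & w & F & G & H & K\\ \hline
T_1 & u/F & vF & w & -1/F & H & -G & K/F\\
T_2T_1 & u/F & vF/H & wH & K/F & -1/H & -G/H & 1/F\\
T_1T_2T_1 & u/K & vK/H & wH & -F/K & -G/H & 1/H & 1/K\\ \hline
T_2 & u & v/G & wG & K & -1/G & H/G & -F\\
T_1T_2 & u/K & vK/G & wG & -1/K & H/G & 1/G & -F/K\\
T_2T_1T_2 & u/K & vK/H & wH & -F/K & -G/H & 1/H & 1/K
\end{array}
\]
The two triple products give the same potentials, and hence the same edge weights.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Tf}}\label{sec:proof-face}

\begin{proof}
We check that $T_f$ is $T_e$ written in face and trail weights. By continuity we may assume $X\neq Y$. Multiplying out Definition~\ref{defn:Te} gives $a_i'=1/x_i'$ and $b_j'=y_j'$. The rung defining $t$ has $p=r$ and $q=r+1$, so its weight is unchanged. By \eqref{eq:potential},
\begin{equation}\label{eq:c}
c_i=\frac{F_{i+1}-F_i}{F_i-F_{i-1}},
\end{equation}
so $T_e$ multiplies $c_i$ by $F_{i-1}/F_{i+1}$. Substituting $\lambda_i=(X-Y)v_iF_i/u_i$ in Definition~\ref{defn:Tf} gives the same factor.

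Parts (1)--(3) now follow from Theorem~\ref{thm:Te}. For $k>2$, face and trail weights record the edge weights up to gauge transformations at the nodes of the inner strings. Such a transformation rescales $u$ or $v$ at the lifts of one node and leaves $F$ alone, so it commutes with $T_e$ by Lemma~\ref{lemma:inversion}. Thus $T_f$ is the map induced by $T_e$ for every $k$, and part (4) follows too.
\end{proof}

\section{Proof of Theorem~\ref{thm:coincidence}}\label{sec:quiver-proofs}

Mutating at a middle vertex amounts to deleting one term of $F$ in each period. To turn this into an induction, we enlarge the class of quivers slightly.

Let $n\ge2$, and let $Q$ contain vertices $1,\dots,n$, read modulo $n$, among which the arrows are exactly $i\to i+1$. Suppose that every other vertex $e$ has a \emph{span}, meaning a pair of integers $p\le q<p+n$ such that the arrows between $e$ and the cycle are exactly $q\to e\to p$. The arrows of the cycle cancel if $n=2$, and those at $e$ cancel if $p=q$. Arrows between vertices off the cycle are unrestricted.

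Given a $y$-seed $(Q,\eta)$ with $\rho=\eta_1\cdots\eta_n\ne1$, there is a strictly monotone sequence $F$, unique up to a scalar, with
\[
\eta_i=\frac{F_{i+1}-F_i}{F_i-F_{i-1}},\qquad F_{i+n}=\rho F_i .
\]
Let $R$ be the map on $\eta$ that replaces $F$ by $-1/F$ and multiplies $\eta_e$ by $F_q/F_p$ for each vertex $e$ of span $(p,q)$. By \eqref{eq:diff}, it multiplies $\eta_i$ by $F_{i-1}/F_{i+1}$. The next statement is a case of formulas in~\cite{GS} and~\cite{MOT}.

\begin{prop}\label{prop:tau}
We have $\tau(Q,\eta)=(Q,R\eta)$.
\end{prop}

\begin{proof}
Suppose first that $n=2$, so that $\tau=s_{1,2}\mu_2\mu_1$ and the vertices $1$ and $2$ are not adjacent. There is a path $e\to1\to f$ exactly when there is a path $f\to2\to e$, so the arrows created by the two mutations cancel. The transposition undoes the reversal of arrows, and $Q$ is restored. Next, $\tau$ replaces $\eta_i$ by $1/\eta_{i+1}=\eta_i/\rho=\eta_iF_{i-1}/F_{i+1}$. It fixes $\eta_e$ when $q=p$, and when $q=p+1$ it multiplies $\eta_e$ by
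\[
\frac{1+\eta_p}{1+\eta_{p+1}^{-1}}
=\frac{F_{p+2}-F_{p+1}}{F_p-F_{p-1}}\cdot\frac{F_{p+1}-F_{p-1}}{F_{p+2}-F_p}
=\rho\cdot\frac{(1-\rho^{-1})F_{p+1}}{(\rho-1)F_p}=\frac{F_q}{F_p}.
\]

Now let $n\ge3$. The quiver $\mu_1(Q)$ contains the shorter cycle $2\to\cdots\to n\to2$, and $\tau=\mu_1\tau'\mu_1$, where $\tau'$ is the sequence for that cycle. For any $r\equiv1\pmod n$, the two factors used by $\mu_1$ are
\[
A=1+\eta_1=\frac{F_{r+1}-F_{r-1}}{F_r-F_{r-1}},\qquad
B=\frac1{1+\eta_1^{-1}}=\frac{F_{r+1}-F_r}{F_{r+1}-F_{r-1}}.
\]
The variables $\eta_2B,\eta_3,\dots,\eta_{n-1},\eta_nA$ on the shorter cycle are thus the ratios of consecutive differences of $F$ after all terms $F_r$ with $r\equiv1$ are deleted. We keep the old indices for the surviving terms.

By \eqref{eq:diff}, $R$ multiplies $A$ by $F_r/F_{r+1}$ and $B$ by $F_{r-1}/F_r$. The table lists the vertices off the shorter cycle that $\mu_1$ affects. The new spans come from reversing $n\to1\to2$ and from the paths $e\to1\to2$ and $n\to1\to e$. The last two cases are disjoint because $q<p+n$.
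\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\text{vertex} & \text{span in }\mu_1(Q) & \text{new variable} & \text{its factor under }R\\ \hline
1 & (0,2) & 1/\eta_1 & F_2/F_0\\
e\text{ with }p<q,\ p\equiv1 & (p+1,q) & \eta_eA & F_q/F_{p+1}\\
e\text{ with }p<q,\ q\equiv1 & (p,q-1) & \eta_eB & F_{q-1}/F_p
\end{array}
\]
Every other vertex off the cycle keeps its variable and its span, where a span with $p=q$ may be taken to be $(0,0)$. All new spans consist of surviving indices and are shorter than a period. So $\mu_1(Q)$ satisfies our hypotheses and has its own map $R'$.

In each row of the table, the last entry is the factor that $R'$ prescribes for the new span. On the shorter cycle, deleting terms commutes with $F\mapsto-1/F$. Hence $\mu_1R=R'\mu_1$. By induction $\tau'$ fixes $\mu_1(Q)$ and acts as $R'$. Since $\mu_1$ is an involution, $\tau=\mu_1\tau'\mu_1$ fixes $Q$ and acts as $R$.
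\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coincidence}]
The dual quiver satisfies the hypotheses above, and by continuity we may assume $X\ne Y$. By \eqref{eq:c}, the sequence $F$ of the seed is that of a homogeneous potential. By Section~\ref{sec:proof-face} and \eqref{eq:new}, $T_f$ multiplies $c_i$ by $F_{i-1}/F_{i+1}$ and multiplies the weight of a boundary face of span $(p,q)$ by $F_q/F_p$. So $T_f=R$, and Proposition~\ref{prop:tau} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGR} N. Affolter, T. George, and S. Ramassamy, \emph{Integrable dynamics in projective geometry via dimers and triple crossing diagram maps on the cylinder}, SIGMA, {\bf21} (2025), 040.

\bibitem{BBO} P. Biane, P. Bougerol, and N. O'Connell, \emph{Littelmann paths and Brownian paths}, Duke Math. J., {\bf130} (2005), 127--167.

\bibitem{C} S. Chepuri, \emph{Plabic R-matrices}, Publ. Res. Inst. Math. Sci., {\bf56} (2020). Statement numbers refer to the arXiv version of April 2018.

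\bibitem{CGS} I. Corwin, Y. Gu, and E. Sorensen, \emph{Periodic Pitman transforms and jointly invariant measures}, arXiv:2409.03613.

\bibitem{E+} E. R. Engel, B. J. Kra-Caskey, O. Lazorenko, C. H. Maia de Oliveira, E. Sorensen, I. Wong, R. Xu, and X. Zhang, \emph{The discrete periodic Pitman transform: invariances, braid relations, and Burke properties}, arXiv:2508.05603.

\bibitem{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci., {\bf103} (2006), 1--211.

\bibitem{GSV} M. Gekhtman, M. Shapiro, and A. Vainshtein, \emph{Poisson geometry of directed networks in an annulus}, J. Eur. Math. Soc., {\bf14} (2012), 541--570.

\bibitem{GR} T. George and S. Ramassamy, \emph{Discrete dynamics in cluster integrable systems from geometric $R$-matrix transformations}, arXiv:2208.10306.

\bibitem{GS} A. Goncharov and L. Shen, \emph{Donaldson--Thomas transformations of moduli spaces of G-local systems}, Adv. Math., {\bf327} (2018), 225--348.

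\bibitem{ILP} R. Inoue, T. Lam, and P. Pylyavskyy, \emph{On the cluster nature and quantization of geometric $R$-matrices}, arXiv:1607.00722.

\bibitem{KNY} K. Kajiwara, M. Noumi, and Y. Yamada, \emph{Discrete dynamical systems with $W(A_{m-1}^{(1)}\times A_{n-1}^{(1)})$ symmetry}, Lett. Math. Phys., {\bf60} (2002), 211--219.

\bibitem{LP} T. Lam and P. Pylyavskyy, \emph{Crystals and total positivity on orientable surfaces}, Selecta Math., {\bf19} (2013), 173--235.

\bibitem{MOT} T. Masuda, N. Okubo, and T. Tsuda, \emph{Birational Weyl group actions and $q$-Painlev\'e equations via mutation combinatorics in cluster algebras}, arXiv:2303.06704.

\bibitem{P} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\end{thebibliography}

\end{document}
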